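\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TC}{\mathit{TC}}
\newcommand{\TP}{\mathit{TP}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\be}{\bar\epsilon_1}

\title[Algebraic $K$-theory of the mod $p$ Adams summand]
{A short computation of the algebraic $K$-theory of the mod $p$ Adams summand}
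\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ausoni and Rognes that describes
$V(1)_*K(\ell/p)$, for $p\ge5$, as a module over
$E(\lambda_1,\lambda_2)\otimes P(v_2)$. Topological Hochschild homology is
read off from that of $\F_p$ by base change. Modulo $v_2$ the circle Tate
spectral sequence has only one family of differentials after $d^2$, and we
locate it by counting. Neither higher fixed points nor a motivic filtration
are needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we return to the algebraic $K$-theory of the first connective
Morava $K$-theory. Let $p\ge5$ be a prime, let $\ell=\ell_p$ be the
$p$-complete Adams summand, with $\pi_*\ell=\Z_p[v_1]$, and let
$V(1)=S/(p,v_1)$. An associative $\ell$-algebra structure on $\ell/p=k(1)$
makes $V(1)_*K(\ell/p)$ a module over the graded commutative ring
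$V(1)_*K(\ell)$. That ring contains classes $\lambda_1$, $\lambda_2$ and $v_2$
of degrees $2p-1$, $2p^2-1$ and $2p^2-2$. With $E(-)$ and $P(-)$ denoting
exterior and polynomial algebras over $\F_p$, the main result of Ausoni and
Rognes in \cite[Theorem~1.2]{AR09} reads as follows. Our proof of it is
completed at the end of Section~\ref{sec:module}.

\begin{theorem}\label{thm:main}
For $p\ge5$ and every associative $\ell$-algebra structure on $\ell/p$, we have
\begin{align*}
V(1)_*K(\ell/p)\cong{}& P(v_2)\otimes E(\be)\otimes
   \F_p\{1,\partial\lambda_2,\lambda_2,\partial v_2\}\\
&\oplus P(v_2)\otimes E(\dlog v_1)\otimes
   \F_p\{t^dv_2\mid 0<d<p^2-p,\ p\nmid d\}\\
&\oplus P(v_2)\otimes E(\be)\otimes\F_p\{t^{dp}\lambda_2\mid 0<d<p\}
\end{align*}
as $E(\lambda_1,\lambda_2)\otimes P(v_2)$-modules, where $|\be|=2p-1$,
$|\dlog v_1|=1$, $|\partial|=-1$ and $|t|=-2$. In particular,
$V(1)_*K(\ell/p)$ is free over $P(v_2)$ on $2p^2-2p+8$ generators, half of
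which have even degree.
\end{theorem}

On the right hand side, $\lambda_2$ acts on the first line as on a submodule
of $P(v_2)\otimes E(\partial,\be,\lambda_2)$, on the second line as
$v_2\dlog v_1$, and on the third line as zero. The class $\lambda_1$ acts as
zero. For this last assertion one must choose $\lambda_1$ correctly among the
$K$-theory classes with the same image in $\THH$. Our choice agrees with that
of \cite[\S9]{AR09}, see Remark~\ref{rem:lambda}. The journal version
\cite[Theorem~1.1]{AR12} states only the $P(v_2)$-module structure.

We know of two earlier computations. Ausoni and Rognes begin with the
B\"okstedt spectral sequence for $\THH(\ell/p)$ and its comodule extensions.
They then determine the $C_{p^n}$-Tate spectral sequences for all $n$ by
induction, with $2n+1$ families of differentials after $d^2$ at the $n$-th
stage, and pass to the limit. Angelini-Knoll, Hahn and Wilson \cite{AKHW} avoid
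this induction by working modulo $v_2$. They compute $\THH$ with a
Hochschild--May spectral sequence, determine its $MU$-based motivic filtration
in the sense of Hahn, Raksit and Wilson \cite{HRW}, and compute syntomic
cohomology. They return to $V(1)$-homotopy through a Bockstein and a motivic
spectral sequence. Their methods also cover $p=3$ and give results at all
heights, which we do not attempt.

We too reduce modulo $v_2$, using the finite spectrum $V(2)$. The only spectral
sequences that we use are the $S^1$-Tate spectral sequence and its truncation
for homotopy fixed points. Three observations make this possible.
\begin{enumerate}
\item The equivalence $H\Z_p\wedge_\ell\ell/p\simeq H\F_p$ determines
$V(1)_*\THH(\ell/p)$ by means of cofiber sequences alone.
\item In $V(2)$-homotopy, the Leibniz rule tells us \emph{how many} classes
survive the Tate spectral sequence for $\ell/p$, and the map to $\F_p$ exhibits
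that many survivors. This gives the differentials and the Frobenius together.
The Segal conjecture for $\THH(\ell/p)$ is a consequence, not an input.
\item All the resulting classes in $V(2)_*\TC(\ell/p)$ lift to $V(1)$-homotopy,
either because of their low degree or as products. Freeness over $P(v_2)$
follows.
\end{enumerate}

Several ingredients are due to others. Reduction modulo $v_2$, the
identification of $\TP$ modulo $v_2$ with the $C_p$-Tate construction, and the
resulting block form of $\varphi-\can$ come from the treatment of $\ell$ in
\cite[\S6]{HRW}. Burklund, Hahn, Levy and Schlank use these ideas in
$V(2)$-homotopy in \cite[\S7]{BHLS}. Proposition~\ref{prop:WTC} is the
counterpart of the height one syntomic calculation in \cite{AKHW}. The base
change equivalence itself, the class $\be$, and the way in which a differential
is forced in Lemma~\ref{lem:a} are taken from \cite{AR09}. Our proof quotes no
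calculation for $\ell/p$. For $\ell$ it quotes only Theorem~\ref{thm:ell},
which is also an input to \cite{AR09}, and which in \cite{AR02} precedes the
study of higher fixed points and of $\TC(\ell)$.

\medskip

Section~\ref{sec:prelim} sets up notation and lists the results that we quote.
In Section~\ref{sec:thh} we compute $V(1)_*\THH(\ell/p)$, and in
Section~\ref{sec:W} we reduce modulo $v_2$. Section~\ref{sec:tate} treats the
Tate construction. Section~\ref{sec:tc} gives $V(1)_*\TC(\ell/p)$ as a
$P(v_2)$-module. In Section~\ref{sec:module} we find the action of $\lambda_1$
and $\lambda_2$ and pass to algebraic $K$-theory.

\section{Coefficients and trace invariants}\label{sec:prelim}

All spectra are implicitly $p$-completed, and $\doteq$ means equality up to a
unit in $\F_p$. We write $R$ for $\ell/p$ with a fixed associative
$\ell$-algebra structure, and $B$ for any of the $\ell$-algebras $\ell$, $R$
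and $H\F_p$.

The spectrum $V=V(1)$ is a homotopy associative and commutative ring spectrum
\cite{Ok84}. Define $W=V(2)$ by the cofiber sequence
\[
\Sigma^{2p^2-2}V\xrightarrow{v_2}V\xrightarrow{i}W\xrightarrow{j}
\Sigma^{2p^2-1}V .
\]
By associativity, the product of $V$ extends to a pairing $V\wedge W\to W$ for
which $i$ and $j$ are linear. We need no other multiplicative structure on $W$.

Let $\beta\colon V\to\Sigma^{2p-1}V$ be the $v_1$-Bockstein. It is a
derivation. Indeed, $\pi_kV=0$ for $0<k\le2p+1$, $k\ne2p-3$ \cite{To71}, and
$V\wedge V$ has dimension $4p$ and no $(4p-4)$-cell. So maps
$V\wedge V\to\Sigma^{2p-1}V$ are detected in $H^{2p-1}(-;\F_p)$, where the
claim reduces to the primitivity of Milnor's operation $Q_1$.

We use the description of $\TC$ given by Nikolaus and Scholze \cite{NS18}. The
spectrum $\THH(B)$ is a cyclotomic $\THH(\ell)$-module, with Frobenius
$\varphi\colon\THH(B)\to\THH(B)^{tC_p}$, called $\hat\Gamma_1$ in the older
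literature. Put $\TC^-(B)=\THH(B)^{hS^1}$ and
$\TP(B)=\THH(B)^{tS^1}\simeq(\THH(B)^{tC_p})^{hS^1}$, and write $\varphi$ also
for $\varphi^{hS^1}$. There is a fiber sequence
\begin{equation}\label{eq:NS}
\TC(B)\longrightarrow\TC^-(B)\xrightarrow{\varphi-\can}\TP(B).
\end{equation}
Let $\partial\in V_{-1}\TC(\ell)$ be the image of $1$ under the connecting map.
For $u\in V_*\TC(B)$, the connecting map takes the image of $u$ in
$V_*\TP(B)$ to $\pm\partial u$.

For a spectrum $Y$ with $S^1$-action put $F^kY=(S^{-k\C}\wedge Y)^{hS^1}$,
$k\in\Z$. This is a complete filtration of $Y^{tS^1}$, with $F^0Y=Y^{hS^1}$ and
$F^kY/F^{k+1}Y\simeq\Sigma^{-2k}Y$. It gives the Tate spectral sequence, and
its part $k\ge0$ gives the homotopy fixed point spectral sequence. For
$Y=\THH(B)$ we write these as
\begin{align*}
\hat E^2(B;V)&=P(t^{\pm1})\otimes V_*\THH(B)\Longrightarrow V_*\TP(B),\\
E^2(B;V)&=P(t)\otimes V_*\THH(B)\Longrightarrow V_*\TC^-(B),
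\end{align*}
and likewise for $W$. They converge strongly \cite{Bo99}, since the coefficient
groups will be bounded below and of finite type. The spectral sequences for
$(\ell;V)$ act on all of them, subject to the Leibniz rule \cite{HR24}.

We say that $t^kx$ has \emph{filtration} $k$ and lies in \emph{row} $|x|$. Only
even differentials occur, and $d^{2r}$ raises the filtration by $r$ and the row
by $2r-1$. We have $d^2(t^kx)=t^{k+1}\sigma x$, where $\sigma$ is the square
zero derivation given by the circle action. The connecting map of
$F^0Y\to F^{-1}Y$ is the transfer $\tau\colon\Sigma Y\to Y^{hS^1}$. It
satisfies $\can\circ\tau=0$, and its composite with the edge map
$Y^{hS^1}\to Y$ is $\sigma$.

A class in the abutment is \emph{represented} by $t^kx$ if it has a lift to
$F^k$ that maps to $x$. It is \emph{detected} by $t^kx$ if, moreover, $t^kx$ is
not a boundary. It has \emph{height $\ge s$} if it is represented by an
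element, possibly zero, of some row $\ge s$. Representatives multiply, so
heights add. All classes have height $\ge0$, and a class detected in row $s$
does not have height $>s$. These terms apply to classes in $\TC$ through their
images in $\TC^-$.

The following three theorems collect the calculations that we quote.

\begin{theorem}[B\"okstedt, see \cite{BM94}, \cite{HM97}]\label{thm:Fp}
We have
\[
V(0)_*\THH(\Z_p)=E(\lambda_1)\otimes P(\mu_1),\qquad
V(0)_*\THH(\F_p)=E(\epsilon_0)\otimes P(\mu_0),
\]
with $|\lambda_1|=2p-1$, $|\mu_1|=2p$, $|\epsilon_0|=1$ and
$\sigma\epsilon_0=\mu_0$. The natural map takes $\lambda_1$ to $0$ and $\mu_1$
to $\mu_0^p$. On integral homotopy groups, the Frobenius of $\THH(\F_p)$ is the
inclusion $P(\mu_0)\to P(\mu_0^{\pm1})$.
\end{theorem}

This Frobenius is a map of $H\F_p$-modules, if we let $H\F_p$ act on the target
through the source. It is therefore split injective as a map of spectra, and so
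it is injective in $V$-homotopy.

\begin{theorem}[\cite{MS93}, {\cite[\S2, 4.8, 5.5, 5.7]{AR02}}]\label{thm:ell}
\leavevmode
\begin{enumerate}
\item[(a)] $V_*\THH(\ell)=E(\lambda_1,\lambda_2)\otimes P(\mu_2)$, with
$|\lambda_n|=2p^n-1$ and $|\mu_2|=2p^2$. The class $\lambda_1$ maps to its
namesake for $\Z_p$. Both $\lambda_1$ and $\lambda_2$ lift to $V_*K(\ell)$.
\item[(b)] The class $v_2\in V_*\TC^-(\ell)$ is detected by $t\mu_2$, for a
suitable scaling of $\mu_2$.
\item[(c)] In $\hat E^*(\ell;V)$ there are differentials
$d^{2p}(t)\doteq t^{p+1}\lambda_1$ and $d^{2p^2}(t^p)\doteq t^{p^2+p}\lambda_2$.
\item[(d)] The class $\varphi(\mu_2)$ is a unit in $V_*\THH(\ell)^{tC_p}$.
\end{enumerate}
\end{theorem}

Part (c) is stated in \cite[5.5]{AR02} for the $C_p$-Tate spectral sequence,
whose even columns agree with $\hat E^*(\ell;V)$ in this range. We fix lifts of
$\lambda_1$ and $\lambda_2$, and keep the name of a $K$-theory class for all of
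its images.

\begin{theorem}[\cite{Qu72}, \cite{HM97}, \cite{Du97}]\label{thm:trc}
There is a cofiber sequence $K(B)\to\TC(B)\to\Sigma^{-1}H\Z_p$, natural for the
maps $\ell\to R\to H\F_p$, which induce equivalences of the third terms.
Moreover $K(\F_p)\simeq H\Z_p$, and
\[
V_*K(\F_p)=E(\be)\subset E(\partial,\be)=V_*\TC(\F_p),
\]
where $|\be|=2p-1$ and $\beta(\be)=1$.
\end{theorem}

Since $R\to H\F_p$ is $(2p-2)$-connected, $K(R)\to K(\F_p)$ is
$(2p-1)$-connected \cite[10.9]{BM94}. We choose a lift $\be\in V_{2p-1}K(R)$.
It again satisfies $\beta(\be)=1$.

\section{Topological Hochschild homology}\label{sec:thh}

The ring map $V\to H\F_p$ induces an equivalence $V\wedge\ell\simeq H\F_p$.
Hence $V\wedge Y\simeq H\F_p\wedge_\ell Y$ for $\ell$-modules $Y$, naturally
and compatibly with products.

\begin{proposition}\label{prop:thh}
$V_*\THH(R)$ is a free $E(\lambda_2)\otimes P(\mu_2)$-module on classes $x_n$
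of degree $n$, for $0\le n<2p$, and $\lambda_1$ acts on it as zero. Each $x_n$
has nonzero image in $V_*\THH(\F_p)$. We may take $x_0=1$, $x_{2p-1}=\be$ and
$x_{2k}=\sigma x_{2k-1}$ for $0<k<p$.
\end{proposition}

\begin{proof}
Consider the map of commutative $S$-algebras
\[
A=H\F_p\wedge_\ell\THH(\ell)\longrightarrow
A'=H\F_p\wedge_{H\Z_p}\THH(\Z_p)
\]
and the connective $A$-module $M=H\F_p\wedge_\ell\THH(R)$. The functor $\THH$
preserves relative smash products, and $H\Z_p\wedge_\ell R\simeq H\F_p$.
Therefore
\[
M':=A'\wedge_AM\simeq H\F_p\wedge_{H\Z_p}\THH(\F_p).
\]
Theorem~\ref{thm:Fp} describes $\pi_*A'$ and its action on $\pi_*M'$. Put
$\Lambda=A'/\mu_1$ and $N=\Lambda\wedge_AM=M'/\mu_1$. Then
$\pi_*\Lambda=E(\lambda_1)$, while
\[
\pi_*N=E(\epsilon_0)\otimes P(\mu_0)/(\mu_0^p)
\]
has one generator in each degree $0\le n<2p$ and is annihilated by $\lambda_1$.

By Theorem~\ref{thm:ell}(a), $A\to\Lambda$ is a Postnikov section of
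$A$-modules, with $(2p^2-1)$-connective fiber. So $\pi_*M\to\pi_*N$ is an
isomorphism in degrees below $2p^2-1$. This provides generators $x_n\in\pi_nM$
for $0\le n<2p$, and shows that $\lambda_1x_n=0$.

The $A$-module $A/\mu_2$ has homotopy $E(\lambda_1,\lambda_2)$. The map
$\lambda_2\colon\Sigma^{2p^2-1}A\to A/\mu_2$ thus factors over the Postnikov
section $\Sigma^{2p^2-1}\Lambda$, and the resulting map has cofiber $\Lambda$.
Smashing with $M$ over $A$ gives a cofiber sequence
\[
\Sigma^{2p^2-1}N\longrightarrow M/\mu_2\longrightarrow N .
\]
It shows that the $x_n$ and $\lambda_2x_n$ form a basis of $\pi_*(M/\mu_2)$.
These classes all come from $\pi_*M$. Hence $\mu_2$ acts injectively on
$\pi_*M$, which is free over $P(\mu_2)$ on the same classes.

The map $M\to N$ factors through $H\F_p\wedge_\ell\THH(\F_p)$, so $x_n$ is
nonzero in $V_*\THH(\F_p)$. In degrees $\le2p-2$ that group is
$V(0)_*\THH(\F_p)$, where $\sigma(\epsilon_0\mu_0^{k-1})=\mu_0^k$. Hence
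$\sigma x_{2k-1}$ generates $\pi_{2k}M$ for $0<k<p$. Finally, $\be$ is nonzero
in $\pi_{2p-1}M$ because its Bockstein is $1$.
\end{proof}

\section{Passage to $V(2)$-homotopy}\label{sec:W}

Let $Y$ be a $\THH(\ell)$-module in spectra with $S^1$-action. The map
$V\to H\F_p$ extends over $W$. The extension respects the pairings, because
$H^0(V\wedge W;\F_p)=\F_p$. We obtain a natural left inverse
\[
\rho\colon W_*Y\longrightarrow\pi_*(H\F_p\wedge_\ell Y)=V_*Y
\]
to $i$, compatible with products, and we regard $V_*Y$ as a subgroup of $W_*Y$.

\begin{lemma}\label{lem:cone}
There is a class $\epsilon_2\in W_{2p^2-1}\THH(\ell)$ such that each element of
$W_*Y$ is uniquely of the form $x+y\epsilon_2$ with $x,y\in V_*Y$, and
\[
\rho(x+y\epsilon_2)=x,\qquad
\sigma(x+y\epsilon_2)=\sigma x\pm\mu_2y+(\sigma y)\epsilon_2 .
\]
If $\mu_2$ acts injectively on $V_*Y$, then $\rho$ is injective on
$\ker\sigma\subset W_*Y$ and maps $\im\sigma$ onto $\sigma V_*Y+\mu_2V_*Y$.
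\end{lemma}

\begin{proof}
In $E^*(\ell;W)$ the element $t\mu_2$ represents $i(v_2)=0$, so it is a
boundary. Having filtration~$1$, it is a $d^2$-boundary, so
$\mu_2=\sigma\epsilon_2$ for some $\epsilon_2$. After subtracting
$\rho(\epsilon_2)$, which is a multiple of the $\sigma$-cycle $\lambda_2$, we
have $\rho(\epsilon_2)=0$. As $\epsilon_2\ne0$, it follows that $j(\epsilon_2)$
is nonzero in $V_0\THH(\ell)=\F_p$. Thus $\rho(y\epsilon_2)=0$ and
$j(y\epsilon_2)\doteq y$, which gives the decomposition. The formula for
$\sigma$ is the Leibniz rule, and the last sentence follows from the two
formulas.
\end{proof}

Write $\theta\colon W_*Y^{hS^1}\to W_*Y\to V_*Y$ for the edge map followed by
$\rho$. We apply this to $\THH(B)$, and to $\THH(B)^{tC_p}$ with $\THH(\ell)$
acting through $\varphi$.

\begin{corollary}\label{cor:square}
There is a commutative square, natural in $B$ and compatible with
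multiplication by classes in $V_*\TC(\ell)$,
\[
\xymatrix{
W_*\TC^-(B)\ar[r]^-{\varphi}\ar[d]_{\theta}
  & W_*\TP(B)\ar[d]^{\theta}_{\cong}\\
V_*\THH(B)\ar[r]^-{\varphi} & V_*\THH(B)^{tC_p}
}
\]
whose right hand map is an isomorphism. In particular, $\varphi$ vanishes on
the classes of positive filtration in $W_*\TC^-(B)$.
\end{corollary}

\begin{proof}
The square commutes by naturality of $\theta$. For $Y=\THH(B)^{tC_p}$ the class
$\mu_2$ acts invertibly on $V_*Y$, by Theorem~\ref{thm:ell}(d).
Lemma~\ref{lem:cone} then shows that $\im\sigma=\ker\sigma$ in $W_*Y$, and that
$\rho$ maps this group isomorphically to $V_*Y$. So the $E^4$-term of the
conditionally convergent spectral sequence for $W_*Y^{hS^1}$ consists of
$\ker\sigma$ in filtration~$0$, and $\theta$ is an isomorphism. The last claim
holds because the edge map kills the classes of positive filtration.
\end{proof}

\section{The $S^1$-Tate construction}\label{sec:tate}

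The classes $1$, $\be$ and $\lambda_2$ come from $K$-theory, so they are
infinite cycles. Also $\sigma\mu_2=\sigma^2\epsilon_2=0$. By
Proposition~\ref{prop:thh}, the homology of $V_*\THH(R)$ with respect to
$\sigma$ is $E(\be,\lambda_2)\otimes P(\mu_2)$. By Lemma~\ref{lem:cone},
$W_*\THH(R)$ is the mapping cone of $\mu_2$ on this complex. Hence
\begin{equation}\label{eq:E4}
\begin{aligned}
\hat E^4(R;V)&=P(t^{\pm1})\otimes E(\be,\lambda_2)\otimes P(\mu_2),\\
\hat E^4(R;W)&=P(t^{\pm1})\otimes E(\be,\lambda_2).
\end{aligned}
\end{equation}

\begin{definition}
For $m\in\Z$ let $z_m$ be the unique monomial $t^k$ or $t^k\be$ of total
degree~$m$. Let
\[
G=\{\,n+2p^2k\mid 0\le n<2p,\ k\in\Z\,\}.
\]
For $m=n+2p^2k\in G$ define $\zeta_m\in W_m\TP(R)$ by
$\theta(\zeta_m)=\varphi(\mu_2)^k\varphi(x_n)$. When $k\ge0$ we also write
$x_m=\mu_2^kx_n$, so that $\theta(\zeta_m)=\varphi(x_m)$.
\end{definition}

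\begin{proposition}\label{prop:tate}
The nonzero differentials in $\hat E^*(R;W)$ after $d^2$ are
\[
d^{2p^2}(z_m)\doteq\lambda_2z_{m-2p^2}\qquad\text{for }m\notin G .
\]
The classes $\zeta_m$ and $\lambda_2\zeta_m$, for $m\in G$, form a basis of
$W_*\TP(R)$. Up to units, they are detected by $z_m$ and $\lambda_2z_m$.
\end{proposition}

\begin{proof}
The $\hat E^4$-term occupies the rows $0$, $2p-1$, $2p^2-1$ and $2p^2+2p-2$. A
differential raises the row by an odd number, so only $d^{2p}$ and $d^{2p^2}$
can be nonzero. The former vanishes by Theorem~\ref{thm:ell}(c) and the Leibniz
rule, since $\lambda_1$ acts as zero.

Write $d^{2p^2}(z_m)=c_m\lambda_2z_{m-2p^2}$ with $c_m\in\F_p$. As
$z_{m-2p}=t^pz_m$, Theorem~\ref{thm:ell}(c) gives
\[
c_{m-2p}=c_m+c
\]
for a fixed $c\ne0$. So $G'=\{m\mid c_m=0\}$ is a union of exactly $2p$ residue
classes modulo $2p^2$, one above each residue class modulo $2p$. The
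$\hat E^\infty$-term has the basis $z_m$, $\lambda_2z_m$ with $m\in G'$. In
total degree $m$ it contains at most the basis elements $z_m$ and
$\lambda_2z_{m+1-2p^2}$. The second has the higher filtration, and if it is
present, it detects a multiple of $\lambda_2$. Consequently, a class in
$W_m\TP(R)$ is either a multiple of $\lambda_2$ or is detected by a unit times
$z_m$.

Multiples of $\lambda_2$ map to zero in $W_*\TP(\F_p)$, because $\lambda_2$
maps to $V_{2p^2-1}K(\F_p)=0$. On the other hand, $\zeta_m$ has nonzero image
there. To see this, apply the natural map $\theta$, and recall that $x_n$ is
nonzero in $V_*\THH(\F_p)$, that $\varphi$ is injective on this group, and that
$\varphi(\mu_2)$ is a unit. Hence $\zeta_m$ is detected by a unit times $z_m$
for each $m\in G$, and $G\subset G'$. Both sets consist of $2p$ residue classes
modulo $2p^2$, so $G=G'$. All the assertions follow.
\end{proof}

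\section{Topological cyclic homology}\label{sec:tc}

\begin{proposition}\label{prop:WTC}
We have
\[
W_*\TC(R)=E(\partial,\be,\lambda_2)\oplus\F_p\{y_n\mid 2p-1\le n\le2p^2-2\},
\]
where $y_n$ is any class detected by $\lambda_2z_{n+1-2p^2}$ in $E^*(R;W)$.
\end{proposition}

\begin{proof}
We split $\varphi-\can$ into three blocks. Let $J\subset W_*\TC^-(R)$ and
$\hat J\subset W_*\TP(R)$ be the subgroups of positive filtration. In either
group let $U=E(\be,\lambda_2)$ be the span of these four classes from
$K$-theory. Let
\[
G_+=\{2,4,\dots,2p-2\}\cup\{m\in G\mid m\ge2p^2\},
\]
which is the set of $m\in G$ such that $z_m$ has negative filtration. Let
$\hat I$ be the span of the $\zeta_m$ and $\lambda_2\zeta_m$ with $m\in G_+$.
Finally, choose a graded subspace $I$ of the image of the transfer $\tau$ that
the edge map takes isomorphically to $\im\sigma\subset W_*\THH(R)$. Then
\[
W_*\TC^-(R)=I\oplus U\oplus J,\qquad W_*\TP(R)=\hat I\oplus U\oplus\hat J .
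\]
The first formula holds because the edge map has kernel $J$ and lands in
$\ker\sigma=\im\sigma\oplus U$. The second follows from
Proposition~\ref{prop:tate}.

On $I$ we have $\can=0$. By Lemma~\ref{lem:cone} and
Proposition~\ref{prop:thh}, $\theta$ maps $I$ isomorphically to the span of the
$x_m$ and $\lambda_2x_m$ with $m\in G_+$. So $\varphi$ maps $I$ isomorphically
to $\hat I$, by Corollary~\ref{cor:square}.

On $U$ we have $\varphi=\can$.

On $J$ we have $\varphi=0$, by Corollary~\ref{cor:square}. The map
$\can\colon J\to\hat J$ is onto at each stage $k\ge1$ of the filtration, since
both stages are images of $W_*F^k\THH(R)$. The associated graded of its kernel
is thus spanned by the elements of positive filtration that are hit by Tate
differentials from negative filtration. Such a differential is a $d^{2p^2}$ on
some $z_m$ with $m\notin G$ and filtration strictly between $-p^2$ and $0$.
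These conditions say precisely that $2p\le m<2p^2$. The kernel therefore has
one generator in each degree $n=m-1$ from $2p-1$ to $2p^2-2$, detected by
$\lambda_2z_{n+1-2p^2}$.

Thus $\varphi-\can$ has kernel $U\oplus\ker(\can|_J)$ and cokernel $U$. The
result follows from \eqref{eq:NS}.
\end{proof}

By Theorem~\ref{thm:trc}, $V_*\TC(B)$ vanishes below degree $-1$. Since $j$
lowers degrees by $2p^2-1$,
\begin{equation}\label{eq:onto}
i\colon V_n\TC(B)\to W_n\TC(B)\quad\text{is onto for }n\le2p^2-3 .
\end{equation}
This lifts all of the $y_n$ except the last one. We obtain that one as a
product, with the help of the next lemma.

\begin{lemma}\label{lem:lift}
Let $z\in\hat E^2(B;V)$ have positive filtration and total degree
$n\le2p^2-3$, and suppose that $z$ is a boundary in the Tate spectral sequence.
Then some class in $V_n\TC(B)$ maps to $\xi+v_2\xi'$, where
$\xi,\xi'\in V_*\TC^-(B)$ and $\xi$ is represented by $z$.
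\end{lemma}

\begin{proof}
Let $k>0$ be the filtration of $z$. To be a boundary means that $z$ has a lift
to $V_nF^k\THH(B)$ that vanishes in $V_n\TP(B)$. Let $\xi\in V_n\TC^-(B)$ be
the image of this lift. Then $\can(i\xi)=0$, and $\varphi(i\xi)=0$ by
Corollary~\ref{cor:square}. So $i\xi$ lifts to $W_n\TC(B)$, and then to
$V_n\TC(B)$ by \eqref{eq:onto}. The image of that class in $V_n\TC^-(B)$
differs from $\xi$ by an element of $\ker i=\im v_2$.
\end{proof}

By Theorem~\ref{thm:ell}(c) we have
$d^{2p^2}(t^{dp-p^2})\doteq t^{dp}\lambda_2$ in $\hat E^*(\ell;V)$ for $0<d<p$.
The target lies in row $2p^2-1$, whereas multiples of $v_2$ have height
$\ge2p^2$. So the lemma provides classes
\[
\Xi_d\in V_*\TC(\ell)\quad\text{represented by }t^{dp}\lambda_2,\qquad 0<d<p .
\]

\begin{theorem}\label{thm:free}
The classes $y_n$ can be chosen in $V_*\TC(R)$, and
\[
V_*\TC(R)=P(v_2)\otimes\bigl(E(\partial,\be,\lambda_2)\oplus
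\F_p\{y_n\mid 2p-1\le n\le2p^2-2\}\bigr).
\]
For $n\equiv-1$ and $n\equiv-2$ modulo $2p$ we may take the $y_n$ to be the
products $\Xi_d\cdot1$ and $\Xi_d\cdot\be$, respectively, with $0<d<p$.
\end{theorem}

\begin{proof}
These products are represented by $t^{dp}\lambda_2$ and $t^{dp}\lambda_2\be$,
so they reduce to classes $y_n$ as in Proposition~\ref{prop:WTC}. In particular
$\Xi_1\be$ lifts $y_{2p^2-2}$. The remaining $y_n$ lift by \eqref{eq:onto}, and
$E(\partial,\be,\lambda_2)$ lifts by construction. Thus
$i\colon V_*\TC(R)\to W_*\TC(R)$ is onto, and $v_2$ acts injectively on
$V_*\TC(R)$. Being bounded below, this $P(v_2)$-module is free on any lift of a
basis of $W_*\TC(R)$.
\end{proof}

\section{The module structure}\label{sec:module}

It remains to multiply by $\lambda_1$ and $\lambda_2$. Put $b_0=\lambda_2$ and
$b_d=y_{2p^2-1-2d}$ for $0<d<p^2-p$. By Proposition~\ref{prop:thh}, the rows
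$s$ of $E^2(R;V)$ with
\begin{equation}\label{eq:gaps}
2p\le s\le2p^2-2\qquad\text{or}\qquad 2p^2+2p\le s\le4p^2-2
\end{equation}
are zero, and row $2p^2-1$ is $P(t)\{\lambda_2\}$. In this spectral sequence
the row of an element is at least its total degree. Hence $b_d$ has height
$\ge2p^2-1$, and reduction modulo $v_2$ shows that it is represented by
$t^d\lambda_2$.

\begin{lemma}\label{lem:zero}
Let $w\in V_*\TC(R)$ have height $\ge4p^2$ and degree $4p^2-3-2d$, where
$1-p<d<p^2-p$. If $d\ne1$ then $w=0$. If $d=1$ then $w$ is a multiple of
$v_2^2\partial$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:free}, the group in this degree is zero for $d<0$. For
$d\ge0$ it is spanned by $v_2b_d$, together with $v_2^2\partial$ when $d=1$.
The latter class maps to zero in $V_*\TC^-(R)$. The class $v_2b_d$ is
represented by $t^{d+1}\mu_2\lambda_2$, in row $4p^2-1$. A differential in
$E^*(R;V)$ hitting this element would start in total degree
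$4p^2-2-2d\ge2p^2+2p$, hence in one of the zero rows \eqref{eq:gaps}. So
$v_2b_d$ is detected in row $4p^2-1$, and its coefficient in $w$ vanishes.
\end{proof}

\begin{lemma}\label{lem:a}
For $0<d<p^2-p$ with $p\nmid d$ there is a class $a_d\in V_{2p^2-2-2d}\TC(R)$
represented by $t^{d+1}\mu_2$.
\end{lemma}

\begin{proof}
Choose $0<k<p$ with $k\equiv-d$ modulo $p$, and put
$w=\varphi(\tau x_{2k-1})\in V_{2k}\TP(R)$. Since $\sigma x_{2k-1}=x_{2k}$,
Corollary~\ref{cor:square} gives $i(w)=\zeta_{2k}$. So $w$ is represented by a
unit times $t^{-k}$. As $v_2$ annihilates $V_*\THH(R)$, we have $v_2w=0$, and
$t^{1-k}\mu_2$ must be a boundary in $\hat E^*(R;V)$. It lies in row $2p^2$,
and row $1$ vanishes in \eqref{eq:E4}, so it is already zero in
$\hat E^{2p^2}(R;V)$. The classes $t^{\pm p}$ act on this term. Hence
$t^{d+1}\mu_2$ is a boundary too.

Lemma~\ref{lem:lift} gives a class $a_d$ with image $\xi+v_2\xi'$, where $\xi$
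is represented by $t^{d+1}\mu_2$ and $|\xi'|=-2d$. Now $-2d\notin G$, so
$t^d=z_{-2d}$ is not an infinite cycle, by Proposition~\ref{prop:tate}.
Therefore $\xi'$ has positive height, and $v_2\xi'$ has height $>2p^2$.
\end{proof}

The class $\Xi_{p-1}$ has degree $2p-1$. It lifts to $V_*K(\ell)$ by
Theorem~\ref{thm:trc}, and it maps to zero in $V_*\THH(\ell)$. We are thus free
to alter the lift $\lambda_1$ by a multiple of it.

\begin{theorem}\label{thm:TC}
$V_*\TC(R)$ is the free $P(v_2)$-module on
\[
E(\partial,\be,\lambda_2)\ \oplus\
\F_p\{a_d,b_d\mid 0<d<p^2-p,\ p\nmid d\}\ \oplus\
\F_p\{\Xi_d\cdot1,\ \Xi_d\be\mid 0<d<p\}.
\]
For suitable choices of $b_1$ and $\lambda_1$ we have $\lambda_2a_d=v_2b_d$,
the class $\lambda_2$ annihilates $b_d$, $\Xi_d\cdot1$ and $\Xi_d\be$, and
$\lambda_1$ annihilates all of $V_*\TC(R)$.
\end{theorem}

\begin{proof}
Both $\lambda_2a_d$ and $v_2b_d$ are represented by $t^{d+1}\mu_2\lambda_2$. By
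Lemma~\ref{lem:zero} they are equal, once we have added a suitable multiple of
$v_2\partial$ to $b_1$. In particular $a_d\ne0$. The group containing $a_d$ is
spanned by $y_{2p^2-2-2d}$, so the stated basis is one of those in
Theorem~\ref{thm:free}.

Next, $v_2\lambda_2b_d=\lambda_2^2a_d=0$, so $\lambda_2b_d=0$. The product
$\lambda_2\Xi_d\be$ has degree $4p^2-3-2(d-1)p$ and height $\ge4p^2+2p-3$, so
it vanishes by Lemma~\ref{lem:zero}. For degree reasons
\[
\lambda_2\Xi_d\cdot1=\alpha\,v_2a_{dp-1}+\alpha'\lambda_2\be
\]
with $\alpha,\alpha'\in\F_p$, where the second term can only occur for $d=p-1$.
Multiplying by $\lambda_2$ gives $\alpha=0$, and mapping to $V_*\THH(R)$ gives
$\alpha'=0$.

The group $V_{4p-2}\TC(R)$ is spanned by $\Xi_{p-1}\be$. We alter $\lambda_1$
by a multiple of $\Xi_{p-1}$ so that $\lambda_1\be=0$. Applying the derivation
$\beta$ yields $\lambda_1\cdot1=\beta(\lambda_1)\be$, where
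$\beta(\lambda_1)\in V_0K(\ell)=\F_p$. This scalar is zero, since in
$V_*\THH(R)$ we have $\lambda_1\cdot1=0$ and $\be\ne0$. So $\lambda_1$
annihilates the $V_*\TC(\ell)$-submodule generated by $1$ and $\be$, which
contains the first and third summands.

Lastly, $v_2\lambda_1a_d$ has height $\ge4p^2$ and degree $4p^2-3-2(d-p+1)$,
with $d-p+1\ne1$. It vanishes by Lemma~\ref{lem:zero}. Hence $\lambda_1a_d=0$.
Then $v_2\lambda_1b_d=\lambda_1\lambda_2a_d=0$, so $\lambda_1b_d=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graded group $V_*\Sigma^{-1}H\Z_p$ is $\F_p$ in degrees $-1$ and $2p-2$,
and zero otherwise. In those two degrees $V_*\TC(R)$ is spanned by $\partial$
and $\partial\be$. These classes map nontrivially to $V_*\Sigma^{-1}H\Z_p$, as
we see by passing through $V_*\TC(\F_p)$. By Theorem~\ref{thm:trc}, the
cyclotomic trace therefore identifies $V_*K(R)$, as a $V_*K(\ell)$-module, with
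the part of $V_*\TC(R)$ in degrees other than $-1$ and $2p-2$.

In the basis of Theorem~\ref{thm:TC}, the effect is to replace $\partial$ and
$\partial\be$ by their $v_2$-multiples. Writing $t^dv_2$ for $a_d$,
$\dlog v_1\cdot t^dv_2$ for $b_d$ and $t^{dp}\lambda_2$ for $\Xi_d\cdot1$, we
obtain the asserted formula and module structure. There are
$8+2(p-1)^2+2(p-1)=2p^2-2p+8$ generators, and each line of the formula has as
many in even as in odd degrees.
\end{proof}

\begin{remark}\label{rem:lambda}
Some normalization of $\lambda_1$ is necessary, since $\Xi_{p-1}\cdot1\ne0$. In
\cite[\S9]{AR09} the lift, say $\lambda_1'$, is chosen to be a unit times the
image of $\be$ under the transfer $K(\ell/p)\to K(\ell)$. This is the same as
our lift. Indeed, the transfer is $K(\ell)$-linear and $\lambda_1$ acts as zero
on its source, so $\lambda_1\lambda_1'=0$. By \cite[8.4, 9.1]{AR02}, which we
use only for this comparison, $\lambda_1'=\lambda_1+c\,\Xi_{p-1}$ for some
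$c\in\F_p$, and $\lambda_1\Xi_{p-1}\ne0$ in $V_*K(\ell)$. Hence $c=0$.
\end{remark}

\end{document}
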